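# A short proof of the lack of semiconcavity in step-two Carnot groups and in the Engel group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari and Morbidelli proved lower bounds showing that the sub-Riemannian distance is not semiconcave in step-two Carnot groups with abnormal minimizers, and is not even horizontally semiconcave in the Engel group. We give short proofs of both theorems that use no theory of geodesics. In step two, one projection inequality gives both of their estimates. In the Engel group, a one-line inequality replaces their seven-step argument and improves their superquadratic bound to a linear one, which is the optimal order.

## 1. Setting and results

Let $H$ be the Hilbert space of absolutely continuous paths $y:[0,1]\to\mathbb R^m$ with $y(0)=0$ and $\|y\|^2:=\int|\dot y|^2<\infty$. All integrals are over $[0,1]$. The length $L(y)=\int|\dot y|$ satisfies
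$$\max|y|\le L(y)\le\|y\|.\tag{1}$$

In a Carnot group of rank $m$, each $y\in H$ lifts to a horizontal curve starting at the origin. Write $E(y)$ for its endpoint. The distance from the origin is
$$d(g)=\inf\{L(y):E(y)=g\}=\inf\{\|y\|:E(y)=g\}.$$
The two infima agree by constant-speed reparametrization. The function $d$ is finite and continuous by the Chow–Rashevskii theorem. A path $w$ is *abnormal* if the differential $dE(w)$ is not onto, and is a *minimizer* if $L(w)=d(E(w))$.

A continuous function $f$ is *locally semiconcave* if every point has a neighbourhood on which $f(g+h)+f(g-h)-2f(g)\le C|h|^2$ for some constant $C$.

### Step-two groups

Let $A^1,\dots,A^\ell$ be linearly independent skew-symmetric $m\times m$ matrices, and put
$$[a,b]=(\langle a,A^1b\rangle,\dots,\langle a,A^\ell b\rangle).$$
The group $\mathbb G=\mathbb R^m\times\mathbb R^\ell$ has the law $(x,t)(x',t')=(x+x',\,t+t'+\frac12[x,x'])$, and
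$$E(y)=(y(1),T(y)),\qquad T(y)=\tfrac12\int[y,\dot y].$$
The group is *free* if the $A^\alpha$ span all skew-symmetric matrices.

**Theorem A.** *Let $(x,t)$ be the endpoint of an abnormal path in $\mathbb G$. Suppose that $t=0$ or that $\mathbb G$ is free. Then there is $\tau\in\mathbb R^\ell$ such that*
$$d(x,t+\beta\tau)^2\ge d(x,t)^2+2|\beta|\qquad\text{for all }\beta\in\mathbb R.$$

Put $C=\sqrt{d(x,t)^2+2}-d(x,t)>0$. Concavity of the square root then gives
$$d(x,t+\beta\tau)-d(x,t)\ge C|\beta|\qquad\text{for }|\beta|\le1.\tag{2}$$
The two cases of (2) are the two assertions of [MM, Theorem 1.1].

### The Engel group

The Engel group is $\mathbb R^4$ with the orthonormal horizontal frame $X_1=\partial_1$, $X_2=\partial_2+x_1\partial_3+\frac12x_1^2\partial_4$. Here $m=2$ and
$$E(y)=\Big(y_1(1),\ y_2(1),\ \int y_1\dot y_2,\ \tfrac12\int y_1^2\dot y_2\Big).$$
We write $e^{Y}$ for the time-one flow of a vector field $Y$.

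**Theorem B.** *Let $p=(0,a,0,0)$, with $a\in\mathbb R$. Then*
$$d(0,a,0,x_4)-d(p)\ge\frac{|x_4|}{(1+|a|)^2}\qquad\text{for }|x_4|\le1,\tag{3}$$
$$\tfrac13|\lambda|\le d(e^{\lambda X_1}p)-d(p)\le|\lambda|\qquad\text{for all }\lambda\in\mathbb R.\tag{4}$$
*Moreover, for all $h_1,h_2\in\mathbb R$, the field $Y=h_1X_1+h_2X_2$ satisfies*
$$d(e^{Y}p)+d(e^{-Y}p)-2d(p)\ge\tfrac13|h_1|.\tag{5}$$

Theorem 1.2 of [MM] asserts (3) for small $x_4$, with an unspecified constant, together with
$$\limsup_{(h_1,h_2)\to0}\frac{d(e^{Y}p)-d(p)}{h_1^2+h_2^2}=+\infty.$$
The proof there establishes the stronger fact that $(d(e^{\lambda X_1}p)-d(p))/\lambda^2\to+\infty$ as $\lambda\to0$, which is what rules out horizontal semiconcavity. Both limits follow from (4).

## 2. Previous work and what is new

Cannarsa and Rifford [CR] and Figalli and Rifford [FR] proved that the distance is locally semiconcave off the diagonal when there are no nonconstant abnormal minimizers. Montanari and Morbidelli [MM] obtained the converse in step two from (2). As they note, a bound of the form (3) also follows from the description of the Martinet sphere by elliptic integrals in [ABCK].

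Li and Zhang [LZ] later identified the set where semiconcavity fails for a large class of step-two groups, using Li's formulas for the distance [Li]. For free groups of arbitrary rank they refer to [MM]. Le Donne, Pinamonti and Speight [LPS, Theorem 4.2] used Martinet geometry to show that the Engel distance is not Pansu differentiable on the abnormal line. Dragoni, Liu and Zhang [DLZ] proved that $d^2$ is horizontally semiconcave in every step-two group, and refer to [MM] for the failure in the Engel group. The proofs in [MM] are the simplest earlier proofs of the full theorems that I know.

**Step two.** In [MM] the two cases of (2) have separate proofs. The free case uses:

- the normality of step-two minimizers, which they take from the Goh condition;
- the spectral form of normal controls, and a Vandermonde lemma to identify the abnormal ones;
- a three-term decomposition of $\wedge^2\mathbb R^m$;
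- a ball-box estimate in a subgroup.

We keep their idea of splitting the energy orthogonally. The change is to split along the kernel of the matrix given by the abnormal covector, and to estimate only the coordinate that this covector measures. None of the listed ingredients is then needed. One argument covers both cases, the constant is explicit, and the abnormal path need not minimize.

**The Engel group.** The horizontal estimate is the hardest part of [MM]. It is proved by contradiction in seven steps, which confine the end of a competing curve to a rotated rectangle of size $\lambda^{3/2}\times\lambda$. We replace all of this by inequality (9) below.

The device in (9) is to bound $\int y_1^2|\dot y|$ from both sides in terms of $\max|y_1|$. It is due to Liu and Sussmann [LS], who used it to prove that an abnormal curve is minimizing. Our observation is that it also applies to curves that end off the abnormal line. To my knowledge, the resulting linear bounds (4) and (5) are new. Since (4) exhibits a corner along a horizontal line, it also gives the non-differentiability result of [LPS].

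Sections 3 and 4 contain the complete proofs of Theorems A and B. Section 5 derives the semiconcavity criterion stated in the abstract of [MM], including the direction that is only quoted there. It also shows that the hypothesis of Theorem A cannot be dropped.

## 3. Proof of Theorem A

For $\sigma\in\mathbb R^\ell$ put $B_\sigma=\sum_\alpha\sigma_\alpha A^\alpha$, so that $\langle\sigma,[a,b]\rangle=\langle a,B_\sigma b\rangle$. We first derive the standard description of abnormal paths. An integration by parts gives
$$\langle(\eta,\sigma),dE(w)v\rangle=\int\big\langle\eta+B_\sigma\big(\tfrac12w(1)-w\big),\ \dot v\big\rangle.\tag{6}$$
Since $w(0)=0$, this vanishes for all $v\in H$ exactly when $B_\sigma w\equiv0$ and $\eta=0$. Thus
$$w\text{ is abnormal}\iff B_\sigma w\equiv0\text{ for some }\sigma\ne0.\tag{7}$$

Let $w$ be abnormal, with $E(w)=(x,t)$. Take $\sigma$ as in (7), scaled so that $B=B_\sigma$ has operator norm $1$. Let $P$ be the orthogonal projection onto $\ker B$. Then $Pw=w$, and $BP=PB=0$ because $B$ is skew-symmetric. Choose $f\in\mathbb R^m$ with $|Bf|=1$, and set $\tau=[Bf,f]$. We have
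$$\langle\sigma,\tau\rangle=|Bf|^2=1,\qquad\langle\sigma,t\rangle=\tfrac12\int\langle w,B\dot w\rangle=0.$$

Let $y$ be any path with $E(y)=(x,t+\beta\tau)$, and put $z=y-Py$. By (1) and Pythagoras' theorem,
$$2|\beta|=\Big|\int\langle y,B\dot y\rangle\Big|=\Big|\int\langle z,B\dot z\rangle\Big|\le\|z\|^2=\|y\|^2-\|Py\|^2.$$
It therefore suffices to show that $\|Py\|\ge d(x,t)$, and then to take the infimum over $y$.

*Suppose that $t=0$.* Then $\|Py\|\ge|Px|=|x|\ge d(x,0)$, because the segment $s\mapsto sx$ has endpoint $(x,0)$.

*Suppose that $\mathbb G$ is free.* Each skew-symmetric matrix $PA^\alpha P$ is a linear combination of $A^1,\dots,A^\ell$. So there is a linear map $\Pi$ of $\mathbb R^\ell$ with $[Pa,Pb]=\Pi[a,b]$ for all $a,b$. Hence
$$T(Py)=\Pi(t+\beta\tau)=T(Pw)+\beta[PBf,Pf]=t.$$
Thus $E(Py)=(x,t)$, and $\|Py\|\ge d(x,t)$. ∎

## 4. Proof of Theorem B

By (1), $d(x)\ge|x_2|$ for every $x\in\mathbb R^4$. A segment then shows that $d(p)=|a|$. Integrating $Y=h_1X_1+h_2X_2$ gives
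$$e^{Y}p=\big(h_1,\ a+h_2,\ \tfrac12h_1h_2,\ \tfrac16h_1^2h_2\big).\tag{8}$$
Replacing $y_2$ by $-y_2$ shows that $d(x_1,-x_2,-x_3,-x_4)=d(x)$. We may therefore assume that $a\ge0$.

**The horizontal estimates.** Let $E(y)=x$ with $x_4\le0$, so that $\int y_1^2\dot y_2\le0$. Put $M=\max|y_1|$. Then
$$\boxed{\ \frac{M^3}{3}\ \le\ \int y_1^2\,|\dot y|\ \le\ \int y_1^2\,\big(|\dot y|-\dot y_2\big)\ \le\ M^2\,\big(L(y)-x_2\big).\ }\tag{9}$$
The first inequality holds because $y_1^3/3$ starts at $0$, reaches $\pm M^3/3$, and has derivative $y_1^2\dot y_1$. The second is the hypothesis $x_4\le0$. The third holds because $|\dot y|-\dot y_2\ge0$.

It follows that $L(y)-x_2\ge M/3\ge|x_1|/3$; this is trivially true when $M=0$ as well. Hence
$$d(x)\ge x_2+\tfrac13|x_1|\qquad\text{whenever }x_4\le0.\tag{10}$$

Taking $x=e^{\lambda X_1}p=(\lambda,a,0,0)$ gives the lower bound in (4). The upper bound is the triangle inequality.

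By (8), at least one of the two points $e^{\pm Y}p$ has $x_4\le0$. Apply (10) to that point, apply $d(x)\ge x_2$ to the other, and add. This gives (5).

**The vertical estimate.** Let $E(y)=(0,a,0,x_4)$ with $|x_4|\le1$, and put $D=d(0,a,0,x_4)$. By (1), we have $\|y_2\|\ge a$ and
$$2|x_4|=\Big|\int y_1^2\dot y_2\Big|\le\|y_1\|^2\,\|y\|\le\big(\|y\|^2-a^2\big)\,\|y\|.$$
Let $\|y\|\to D$ and use $D+a\le2D$ to get $|x_4|\le D^2(D-a)$. This gives (3) if $D\le1+a$. Otherwise $D-a>1\ge|x_4|$, and (3) holds again. ∎

## 5. Two complements

### The semiconcavity criterion

**Corollary C.** *The distance of a step-two Carnot group is locally semiconcave off the diagonal if and only if there is no nonconstant abnormal minimizer.*

*Proof.* Suppose first that $B_\sigma x=0$ for some $\sigma\neq0$ and $x\ne0$. By (7), the segment $s\mapsto sx$ is a nonconstant abnormal minimizer. By (2),
$$d(x,\beta\tau)+d(x,-\beta\tau)-2d(x,0)\ge2C|\beta|\qquad(|\beta|\le1),$$
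so $d$ is not semiconcave near $(x,0)$.

Suppose now that $B_\sigma$ is invertible for every $\sigma\ne0$. By (7), only the zero path is abnormal. Semiconcavity in this case is due to [CR, FR]. We include the usual inverse-function argument, which is short because $E$ is quadratic.

Fix a compact set $K\subset\mathbb G\setminus\{0\}$, and let
$$\mathcal Y=\{y\in H:\ E(y)\in K,\ \|y\|\le1+\max\nolimits_Kd\}.$$
The positive constants $c,C,N$ below depend only on $\mathbb G$ and $K$. On $\mathcal Y$ we have $|E(y)|\le C\max|y|$, and hence $\|y\|\ge\max|y|\ge c$. So the uniform closure of $\mathcal Y$ does not contain $0$. It is compact by the Arzelà–Ascoli theorem.

By (6), $\|dE(y)^*(\eta,\sigma)\|$ is the $L^2$ norm of $\eta+B_\sigma(\frac12y(1)-y)$. This norm is continuous in $(y,\eta,\sigma)$ for uniform convergence of $y$. It is positive when $(\eta,\sigma)\ne0$ and $y$ is a nonzero continuous path starting at $0$. By compactness,
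$$\|dE(y)^*\xi\|\ge c|\xi|\qquad(y\in\mathcal Y,\ \xi\in\mathbb R^{m+\ell}).$$
Hence $dE(y)$ has a linear right inverse $R=R_y$ of norm at most $1/c$. For $k\in\mathbb R^{m+\ell}$,
$$E(y+Rk)=E(y)+k+q(k),\qquad q(k)=(0,T(Rk)),\qquad|q(k)|\le N|k|^2.$$

If $4N|h|\le1$, the map $k\mapsto h-q(k)$ sends the ball $|k|\le2|h|$ into itself. By Brouwer's theorem it has a fixed point $k$. Then $E(y+Rk)=E(y)+h$ and $|k-h|\le4N|h|^2$. Put $\zeta_y=R^*y/\|y\|$, so that $|\zeta_y|\le1/c$. We obtain
$$d(E(y)+h)\le\|y+Rk\|\le\|y\|+\langle\zeta_y,k\rangle+\frac{\|Rk\|^2}{2\|y\|}\le\|y\|+\langle\zeta_y,h\rangle+C|h|^2.$$

Given $g\in K$, let $y$ run through a minimizing sequence for $g$, and let $\zeta$ be a limit point of the vectors $\zeta_y$. Then
$$d(g+h)\le d(g)+\langle\zeta,h\rangle+C|h|^2\qquad(4N|h|\le1).$$
By Taylor's formula, the two-point distance $(g,g')\mapsto d(g^{-1}g')$ satisfies a bound of the same form, locally uniformly off the diagonal. Adding the bounds for opposite increments proves semiconcavity. ∎

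### The hypothesis of Theorem A is needed

The case of a general abnormal endpoint in a non-free group is left aside in [MM]. Estimate (2) can fail there.

Take $\mathbb R^m=(\mathbb R^2)^3$ and
$$A^1=\operatorname{diag}(J,J,J),\qquad A^2=\operatorname{diag}(0,J,-J),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
If the three planar components of a loop $y$ enclose signed areas $S_0,S_1,S_2$, then $T(y)=(S_0+S_1+S_2,\ S_1-S_2)$. The isoperimetric inequality gives $\|y\|^2\ge4\pi\sum_i|S_i|$, with equality for circles traversed once at constant speed. Therefore
$$d(0,t)^2=4\pi\max(|t_1|,|t_2|),$$
the minimum being attained with $S_0=0$, $S_1=\frac12(t_1+t_2)$ and $S_2=\frac12(t_1-t_2)$.

A circle of area $1$ in the first plane is thus a minimizer ending at $(0,(1,0))$. It lies in $\ker A^2$, so it is abnormal by (7). But $t\mapsto d(0,t)$ is smooth near $(1,0)$, so (2) fails at this point for every $\tau$ and every $C>0$.
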